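# Almost every period is non-resonant: sharp regularity thresholds for weakly damped systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic solutions of $u'=Au+f$, where $A$ generates a bounded semigroup on a Banach space. The known general results with finite loss of regularity require polynomial decay of the semigroup. Without such decay, smooth resonant forcing is known to exist for a residual set of periods. We replace decay by a Weyl-type bound of order $p$. We prove that forcing of regularity $\beta>p$ has a periodic solution for all periods outside a set of Hausdorff dimension at most $(p+1)/(\beta+1)$. This applies with $p=d$ to damped wave and heat–wave systems in dimension $d$, with no geometric control condition. Both the threshold and the dimension are optimal for damped waves in every dimension $d\ge2$. On Hilbert spaces we also prove the endpoint result expected by Laurent and Rivas, together with its converse.

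## 1. Introduction

Throughout, $A$ generates a bounded $C_0$-semigroup $S(t)$ on a complex Banach space $X$, and $0\in\rho(A)$. We write
$$R(\lambda)=(\lambda-A)^{-1},\qquad r(s)=\|R(is)\|,\qquad X_\beta=D((-A)^\beta),\qquad \langle s\rangle=1+|s|,$$
with $r(s)=\infty$ if $is\in\sigma(A)$. Given $T>0$, put $\omega=2\pi/T$. A subscript $T$ denotes $T$-periodic functions, and $\hat f(n)=T^{-1}\int_0^Te^{-in\omega t}f(t)\,dt$.

For $f\in L^1_T(X)$, a *periodic solution* is a mild solution $u\in C_T(X)$ of
$$u'=Au+f. \tag{1}$$
If one exists, all solutions are bounded. If moreover $i\mathbb R\subset\rho(A)$, they all converge to it, because $S(t)\to0$ strongly [AB].

We use two classes of time regularity.

- $W^{\beta,1}_T(X)$ consists of the $f\in L^1_T(X)$ such that $(1+in\omega)^\beta\hat f(n)=\hat g(n)$ for some $g\in L^1_T(X)$. Its norm is $\|f\|_{L^1}+\|g\|_{L^1}$. For integer $\beta$ it is the usual Sobolev space.
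- $\mathcal B^\beta_T$ consists of the $f\in L^1_T(X)$ with $\sup_n\langle n\rangle^\beta\|\hat f(n)\|<\infty$. It contains $W^{\beta,1}_T(X)$ and the Hölder space $C^\beta_T(X)$.

The set of *exceptional periods at regularity $\beta$* is
$$E_\beta=\{T>0:\ \text{some } f\in L^1_T(X_\beta)+\mathcal B^\beta_T\text{ does not have exactly one periodic solution}\}.$$

### 1.1 Previous results

In this subsection $i\mathbb R\subset\rho(A)$.

**Laurent and Rivas** [LR, Theorems 1.1 and 1.2] assume $\|S(t)A^{-1}\|\le h(t)$ with $h$ decreasing and $h^\alpha\in L^1(0,\infty)$. They obtain periodic solutions for $f\in L^1_T(X_\alpha)$, and for $f\in W^{\lceil\alpha\rceil,1}_T(X)$ with vanishing traces at $t=0$. If $r(s)=O(|s|^\alpha)$, this covers regularity $\beta>\alpha$. They expect $\beta=\alpha$ to be admissible, perhaps under further assumptions [LR, §4.2]. For a damped Schrödinger equation on $\mathbb S^2$ they find resonance at $T=2\pi$, and they leave other periods open.

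**Galdi, Muha and Webster** [GMW] treat $f\in H^{\alpha+m}_T(X)$, $m>1/2$, when $X$ is a Hilbert space and $r(s)=O(|s|^\alpha)$. For the heat–wave system, the finite-loss results of [LR], [GMW] and [MMSW] all need geometric conditions.

**Muha, Schwarzacher and Webster** [MSW] prove a converse on Hilbert spaces. If there is no polynomial decay, then for a dense $G_\delta$ set of periods some $C^\infty$ forcing makes every solution unbounded. They show that this occurs for a heat–wave system in an ellipse, where they exhibit an explicit null subset of the resonant periods.

Polynomial decay is therefore necessary for a finite-loss theorem valid at every period. To my knowledge, no general upper bound on the set of resonant periods was known without it.

### 1.2 New results

Let $p>0$. Our hypothesis is the following.

> **$(\mathrm W_p)$** There are $c,C>0$ such that, for every $s\in\mathbb R$, the inequality $\|(is-A)x\|\ge c|s|\,\|x\|$ holds on a linear subspace of $D(A)$ of codimension at most $C\langle s\rangle^p$.

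This requires neither damping nor a compact resolvent. It holds if the approximation numbers of $A^{-1}$ (its singular values, on a Hilbert space) are $O(n^{-1/p})$. Indeed, choose $F$ of rank $O(\langle s\rangle^p)$ with $\|A^{-1}-F\|\le 1/(2\langle s\rangle)$. Then $\|Ax\|\ge2|s|\|x\|$ on $\ker(FA)$.

**Theorem 1.** *Assume $(\mathrm W_p)$ and let $\beta>p$. For all $T$ outside a set of Hausdorff dimension at most $(p+1)/(\beta+1)$,*
$$\sum_{n\in\mathbb Z}\langle n\rangle^{-\beta}r(n\omega)<\infty. \tag{2}$$
*For such $T$, every $f$ in $L^1_T(X_\beta)$ or in $\mathcal B^\beta_T$ has a unique periodic solution, and $\sup_t\|u(t)\|\le C_T\|f\|$ in the corresponding norm. Hence*
$$\dim_H E_\beta\le\frac{p+1}{\beta+1}<1 .$$
*In particular, the periods at which some $f\in C^\infty_T(X)$ has no periodic solution form a set of Hausdorff dimension zero.*

**Corollary 2.** *Theorem 1 applies to the following systems in their energy spaces.*

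**(a)** *With $p=d$: the equation $w_{tt}-\Delta w+aw_t=F$, for any $0\le a\in L^\infty$, with Dirichlet conditions on a bounded open subset of $\mathbb R^d$ or on a compact connected $d$-manifold with boundary. Closed connected manifolds are allowed if $a\ne0$ and $w$ is taken modulo constants.*

**(b)** *With $p=d$: the heat–wave system*
$$w_{tt}-\Delta w=F_W\ \text{in }\Omega_W,\qquad \vartheta_t-\Delta\vartheta=F_H\ \text{in }\Omega_H,$$
*with $w_t=\vartheta$ and $\partial_nw=\partial_n\vartheta$ on the interface, and Dirichlet conditions elsewhere. Here $\Omega,\Omega_W,\Omega_H\subset\mathbb R^d$ are any bounded Lipschitz domains with $\Omega_W\cap\Omega_H=\emptyset$, $\overline\Omega=\overline{\Omega_W}\cup\overline{\Omega_H}$ and $\Gamma_W:=\partial\Omega_W\setminus\overline{\Omega_H}\ne\emptyset$.*

**(c)** *With $p=d/2$: the equation $iu_t-\Delta u+iau=F$ on a closed connected $d$-manifold, for any $0\le a\in L^\infty$ with $a\neq0$.*

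For example, in the resonant ellipse of [MSW], forcing of class $C^{2+\varepsilon}$ in time is non-resonant for almost every period. The residual set of smoothly resonant periods has dimension zero.

Theorem 1 is optimal.

**Theorem 3.** *For every $p>0$ there is a contraction semigroup on a Hilbert space, satisfying $(\mathrm W_p)$ and $i\mathbb R\subset\rho(A)$, such that*
$$E_p\text{ has full Lebesgue measure},\qquad \dim_HE_\beta=\frac{p+1}{\beta+1}\quad\text{for all }\beta>p.$$
*If $p=d\ge2$ is an integer, it can be taken to be a damped wave equation as in Corollary 2(a), with smooth metric and smooth damping.*

On Hilbert spaces we also give an exact criterion at each period. It does not use $(\mathrm W_p)$.

**Theorem 4.** *Let $X$ be a Hilbert space, $i\mathbb R\subset\rho(A)$ and $\alpha>0$. For each $T$ the following are equivalent:*

1. *$r(n\omega)=O(\langle n\rangle^\alpha)$ for $n\in\mathbb Z$;*
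2. *every $f\in L^1_T(X_\alpha)$ has a periodic solution;*
3. *every $f\in W^{\alpha,1}_T(X)$ has a periodic solution.*

*They hold for all $T$ if and only if $\|S(t)A^{-1}\|=O(t^{-1/\alpha})$.*

This gives the endpoint expected in [LR], and it removes both the trace conditions and the rounding of $\alpha$. Since $H^\alpha_T(X)\subset W^{\alpha,1}_T(X)$, it also gains half a derivative over [GMW]. The endpoint fails on general Banach spaces (§7.2).

Theorem 4 shows that $(\mathrm W_p)$ cannot simply be dropped from Theorem 1. Multiplication by $i\xi-e^{-|\xi|}$ on $L^2(\mathbb R)$ has $r(s)\ge e^{|s|}$, so $E_\beta=(0,\infty)$ for every $\beta$.

Finally, we settle the question of other periods in the example of [LR].

**Corollary 5.** *Consider Corollary 2(c) on $\mathbb S^2$, with $a$ smooth and vanishing near an equator. Let $k>0$. Every $F\in L^1_T(H^k)$ has a periodic solution if and only if*
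$$\liminf_{j\to\infty}\,j^k\operatorname{dist}\big(j(j+1),\omega\mathbb Z\big)>0 .$$
*This holds for almost every $T$ if $k>1$, and for $T=2\pi\sqrt2$ if $k\ge2$.*

**Related ideas.** Excluding periods to control small divisors is classical for undamped equations with explicit spectrum; see [BDKL] and its references. For non-normal generators the spectrum does not control the resolvent, so we count approximate eigenvalues instead (Lemma 7).

Weak-$L^1$ resolvent estimates for dissipative operators on Hilbert spaces go back to Naboko; see [AENSS]. In obstacle scattering, Lafontaine, Spence and Wunsch [LSW] bound the cut-off resolvent by $k^{5d/2+\varepsilon}$ for most frequencies $k$, using the semiclassical maximum principle. The proof of Theorem 4 adapts the Parseval argument of Prüss [P].

Standard semigroup facts used below can be found in [EN].

## 2. Fourier description of periodic solutions

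Define
$$\mathcal Kf(t)=\int_0^\infty e^{-\tau}S(\tau)f(t-\tau)\,d\tau .$$
This is the unique periodic mild solution of $v'=(A-1)v+f$. The operator $\mathcal K$ is bounded from $L^1_T(X)$ to $C_T(X)$, and from $L^1_T(X_\beta)$ to $C_T(X_\beta)$. Also $\widehat{\mathcal Kf}(n)=R(1+in\omega)\hat f(n)$.

**Lemma 6.** *Let $f,u\in L^1_T(X)$. Then $u$ agrees almost everywhere with a periodic solution of (1) if and only if*
$$\hat u(n)\in D(A)\quad\text{and}\quad(in\omega-A)\hat u(n)=\hat f(n)\qquad\text{for all }n\in\mathbb Z. \tag{3}$$

*Proof.* Write (1) as $u'=(A-1)u+(u+f)$. Then $u$ is a periodic solution exactly when $u=\mathcal K(u+f)$, and the right side is automatically continuous. By uniqueness of Fourier coefficients, this identity is equivalent to $\hat u(n)=R(1+in\omega)(\hat u(n)+\hat f(n))$ for all $n$. That is (3). ∎

Next we record a standard way to trade space regularity for resolvent growth (compare [LS]). Let $\beta>0$, $m=\lceil\beta\rceil$ and $P_s=R(1+is)$. For $is\in\rho(A)$, iterating the resolvent identity gives
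$$R(is)=\sum_{k=1}^mP_s^k+R(is)P_s^m. \tag{4}$$
We have $\|P_s\|\le C$, and
$$AP_s=(1+is)P_s-I,\qquad (1+is)A^{-1}P_s=A^{-1}+P_s.$$
Thus $\|A^{\pm m}P_s^m\|\le C\langle s\rangle^{\pm m}$, and the moment inequality for fractional powers yields
$$\|(-A)^{\pm\beta}P_s^m\|\le C\langle s\rangle^{\pm\beta}. \tag{5}$$
Combining (4) and (5),
$$\|R(is)\|_{X_\beta\to X}\le C\big(1+\langle s\rangle^{-\beta}r(s)\big),\qquad r(s)\le C\big(1+\langle s\rangle^{\beta}\|R(is)\|_{X_\beta\to X}\big). \tag{6}$$

## 3. Counting approximate eigenvalues

The following lemma is the main tool. The number of intervals in it does not depend on $\delta$.

**Lemma 7.** *Let $B$ generate a contraction semigroup on a Banach space. Let $L>0$ and $\nu\ge1$, and suppose that $\|Bx\|\ge L\|x\|$ on a subspace $Y$ of codimension at most $\nu$ in $D(B)$. Then for every $\delta>0$ the set*
$$\Sigma=\{s\in[-L/8,L/8]:\ \|(is-B)z\|<\delta\text{ for some unit vector }z\in D(B)\}$$
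*can be covered by $C\nu\log(2\nu)$ intervals of length $\delta$, where $C$ is an absolute constant.*

*Proof.* Let $s_1<\dots<s_J$ be points of $\Sigma$ with $s_{j+1}-s_j\ge100\delta$. It suffices to prove $J\le C\nu\log(2\nu)$, since every point of $\Sigma$ lies within $100\delta$ of a maximal such family.

We may assume $J\ge8$. Put $\Lambda=L/8$ and $m=\lceil\log_2(4J)\rceil$. Then $m\le J-1$ and $100\delta(J-1)\le2\Lambda$, so $m\delta/\Lambda\le0.02$.

*Step 1: smoothing.* Choose unit vectors $z_j$ with $\|(is_j-B)z_j\|<\delta$. The operators $Q_j=\Lambda(\Lambda+is_j-B)^{-1}$ are contractions. They satisfy
$$\|z_j-Q_jz_j\|\le\delta/\Lambda,\qquad \|BQ_j\|=\|(\Lambda+is_j)Q_j-\Lambda\|\le L/2 .$$
Hence the vectors $x_j=Q_j^mz_j\in D(B^m)$ obey
$$0.98\le\|x_j\|\le1,\qquad\|(is_j-B)x_j\|\le\delta,\qquad\|B^mx_j\|\le(L/2)^m. \tag{7}$$

*Step 2: almost biorthogonal functionals.* Choose functionals $\ell_j$ of norm one with $\ell_j(x_j)=\|x_j\|$. Put $\sigma=10\delta$ and
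$$\phi_j=\sigma\,\ell_j\circ(\sigma+is_j-B)^{-1},$$
so that $\|\phi_j\|\le1$. Since
$$(\sigma+is_j-B)x_k=(\sigma+i(s_j-s_k))x_k+(is_k-B)x_k,$$
we obtain
$$G_{jk}:=\phi_j(x_k)=\frac{\sigma}{\sigma+i(s_j-s_k)}\,\ell_j\Big(x_k-(\sigma+is_j-B)^{-1}(is_k-B)x_k\Big).$$
The subtracted vector has norm at most $\delta/\sigma=0.1$. Therefore $|G_{jj}-1|\le0.12$, and $|G_{jk}|\le0.11/|j-k|$ for $j\ne k$. It follows that
$$\sum_{j,k}|(G-I)_{jk}|^2\le J\Big(0.12^2+0.11^2\,\frac{\pi^2}3\Big)\le\frac J8 .$$

As in the usual rank bound for perturbed identity matrices (see [Al]), at most $J/2$ singular values of $G-I$ exceed $1/2$. So there is a subspace $Z\subset\mathbb C^J$ with $\dim Z\ge J/2$ on which $|G\gamma|\ge|\gamma|/2$ in the Euclidean norm.

For $\gamma\in Z$ put $x=\sum_k\gamma_kx_k$. Since $(G\gamma)_j=\phi_j(x)$, we get $|\gamma|\le2\sqrt J\|x\|$. These vectors $x$ therefore form a subspace of $D(B^m)$ of dimension at least $J/2$. By (7), they satisfy
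$$\|B^mx\|\le\sqrt J\,|\gamma|\,(L/2)^m\le2J\,2^{-m}L^m\|x\|\le\tfrac12L^m\|x\|. \tag{8}$$

*Step 3: comparing dimensions.* The subspace
$$\{x\in D(B^m):\ x,Bx,\dots,B^{m-1}x\in Y\}$$
has codimension at most $m\nu$ in $D(B^m)$, and $\|B^mx\|\ge L^m\|x\|$ on it. By (8), it meets the subspace from Step 2 only at $0$. Hence
$$J\le2m\nu\le2\nu(\log_2J+3),$$
which implies $J\le C\nu\log(2\nu)$. ∎

**Proposition 8.** *Assume $(\mathrm W_p)$. For all $N,\delta>0$, the set*
$$\{s\in\mathbb R:\ N\le|s|\le2N,\ r(s)>1/\delta\}$$
*can be covered by $C\langle N\rangle^p\log(2\langle N\rangle)$ intervals of length $\delta$, with $C$ independent of $N$ and $\delta$.*

*Proof.* Passing to the equivalent norm $\sup_{t\geq0}\|S(t)x\|$ changes only constants, so we may assume that $S$ is contractive.

If $r(s)>1/\delta$, there is a unit vector $z$ with $\|(is-A)z\|<\delta$. This is clear when $is\in\rho(A)$. Otherwise $is$ lies on the boundary of $\sigma(A)$, so it is an approximate eigenvalue.

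Apply Lemma 7 to $B=A-is_0$, where $N\le|s_0|\le2N$, with $L=cN$ and $\nu=C\langle 2N\rangle^p$. A bounded number of the windows $[s_0-cN/8,s_0+cN/8]$ covers $\{N\le|s|\le2N\}$. ∎

## 4. Proof of Theorem 1

**The exceptional set.** Fix $\omega_0>0$, and let $\Xi$ be the Borel set of $\omega\in[\omega_0,2\omega_0]$ for which (2) fails. Suppose that $\dim_H\Xi>(p+1)/(\beta+1)$, and choose
$$\frac{p+1}{\beta+1}<q<\theta<\dim_H\Xi\le1 .$$
By Frostman's lemma [Ma, Theorem 8.8], there is a probability measure $\mathfrak m$ on $\Xi$ with $\mathfrak m(U)\le C|U|^\theta$ for all intervals $U$.

For $n\ne0$ put $g_n(\omega)=|n|\,r(n\omega)$ and $K_n=|n|^p\log(2|n|)$. Apply Proposition 8 with $N=|n|\omega_0$ and $\delta=|n|/t$. It shows that $\{\omega\in\Xi:g_n(\omega)>t\}$ is covered by $CK_n$ intervals of length $1/t$. Hence $\mathfrak m\{g_n>t\}\le CK_nt^{-\theta}$, and
$$\int g_n^q\,d\mathfrak m\le1+CK_n\int_1^\infty t^{q-1-\theta}\,dt\le CK_n .$$
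Since $q<1$ and $q(\beta+1)>p+1$,
$$\int\Big(\sum_{n\ne0}|n|^{-\beta}r(n\omega)\Big)^qd\mathfrak m\le\sum_{n\ne0}|n|^{-q(\beta+1)}\int g_n^q\,d\mathfrak m<\infty .$$
As $r(0)<\infty$, (2) holds $\mathfrak m$-almost everywhere on $\Xi$. This is a contradiction.

Countably many intervals $[\omega_0,2\omega_0]$ cover $(0,\infty)$, and $\omega\mapsto2\pi/\omega$ preserves dimension. This proves the first assertion.

**Solvability.** Assume (2). Then $i\omega\mathbb Z\subset\rho(A)$, so (3) gives uniqueness.

If $f\in\mathcal B^\beta_T$, the series $\sum_ne^{in\omega t}R(in\omega)\hat f(n)$ converges absolutely and uniformly. By Lemma 6 its sum is a periodic solution.

If $f\in L^1_T(X_\beta)$, let $m=\lceil\beta\rceil$. By (5), $\mathcal K^m$ maps $L^1_T(X_\beta)$ boundedly into $\mathcal B^\beta_T$. Let $v$ be the periodic solution with forcing $\mathcal K^mf$. By (4), the function $u=\sum_{k=1}^m\mathcal K^kf+v$ satisfies (3).

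Both constructions give the stated bound. Finally, $C^\infty_T(X)\subset\mathcal B^\beta_T$ for every $\beta$, and letting $\beta\to\infty$ gives the last assertion. ∎

## 5. Proof of Corollary 2

In case (c), $A=-i\Delta-a$ has domain $H^2$ and compact resolvent. If $Au=0$, then $\nabla u=0$ and $\int a|u|^2=0$, so $u=0$. Hence $0\in\rho(A)$. By Weyl's law the singular values of $A^{-1}$ are $O(n^{-2/d})$, which gives $(\mathrm W_{d/2})$.

We treat (a) and (b) together. Let $H=L^2$ and $V=H^1_0$ on the whole domain, with $V=H^1$ on a closed manifold. We define a Hilbert space $\mathcal W$, normed by the $L^2$ norm of the gradient, a bounded surjection $\mathcal J:V\to\mathcal W$, and a nonnegative form $\mathfrak d$ on $V$.

- In (a), $\mathcal W=H^1_0$ (or $H^1/\mathbb C$), $\mathcal J$ is the natural map, and $\mathfrak d(v,\phi)=\int av\bar\phi$.
- In (b), $\mathcal W=\{w\in H^1(\Omega_W):w|_{\Gamma_W}=0\}$, $\mathcal J$ is restriction, and $\mathfrak d(v,\phi)=\int_{\Omega_H}\nabla v\cdot\nabla\bar\phi$. The variable $v$ equals $w_t$ on $\Omega_W$ and $\vartheta$ on $\Omega_H$.

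To see that $\mathcal J$ is onto in (b), extend $w$ by zero to $\mathbb R^d\setminus\overline{\Omega_H}$, and then extend across the Lipschitz boundary of $\Omega_H$.

In both cases, $\|v\|_V^2:=\|\mathcal Jv\|^2+\mathfrak d(v,v)$ defines a norm equivalent to the $H^1$ norm. The generator on $X=\mathcal W\times H$ is
$$A(w,v)=(\mathcal Jv,z),\qquad\text{where}\quad (z,\phi)_H=-(w,\mathcal J\phi)_{\mathcal W}-\mathfrak d(v,\phi)\quad\text{for all }\phi\in V.$$
Its domain consists of the $(w,v)\in\mathcal W\times V$ for which such a $z\in H$ exists. The operator $A$ is dissipative, and $I-A$ is onto by the Lax–Milgram lemma. So $A$ generates a contraction semigroup.

**Invertibility.** We solve $A(w,v)=(h,g)$. The map $\mathcal J$ is onto and $\mathfrak d$ is coercive on $\ker\mathcal J$. So there is a unique $v$ with $\mathcal Jv=h$ and $\mathfrak d(v,\phi)=-(g,\phi)_H$ for all $\phi\in\ker\mathcal J$. The functional $-(g,\cdot)_H-\mathfrak d(v,\cdot)$ then factors through $\mathcal J$ and determines a unique $w$. Thus $0\in\rho(A)$.

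**The condition $(\mathrm W_d)$.** Let $\eta=\min(1,1/(2\|A^{-1}\|))$. For $|s|\le\eta$ we have $\|(is-A)x\|\ge|s|\|x\|$ on all of $D(A)$.

For $|s|>\eta$ put $\Lambda=2|s|/\eta$. The Laplacian has $O(\Lambda^d)$ eigenvalues below any fixed multiple of $\Lambda^2$. So there is a subspace $V_\Lambda\subset V$ of codimension $O(\Lambda^d)$ on which $\|v\|_V\ge\Lambda\|v\|_H$.

Let $(w,v)\in D(A)$ with $v\in V_\Lambda$, and put $(h,g)=(is-A)(w,v)$. Then
$$isw=\mathcal Jv+h,\qquad is\|v\|_H^2+(w,\mathcal Jv)+\mathfrak d(v,v)=(g,v).$$
Multiplying the second identity by $is$ and using the first gives
$$\|\mathcal Jv\|^2+is\,\mathfrak d(v,v)=s^2\|v\|_H^2+is(g,v)-(h,\mathcal Jv).$$
The left side has modulus at least $\frac\eta2\|v\|_V^2$. The right side has modulus at most $\frac\eta4\|v\|_V^2+(\|g\|+\|h\|)\|v\|_V$. Hence
$$\|v\|_V\le4\eta^{-1}(\|g\|+\|h\|).$$
Since $|s|\|w\|\le\|v\|_V+\|h\|$ and $|s|\|v\|_H\le\|v\|_V$, this proves $(\mathrm W_d)$. ∎

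## 6. Proof of Theorem 3

### 6.1 A criterion for optimality

Suppose that $(\mathrm W_p)$ holds and $i\mathbb R\subset\rho(A)$. Suppose also that there are frequencies $1\le\mu_j\to\infty$, unit vectors $e_j$, and positive numbers $\varepsilon_j$ decaying faster than any power of $\mu_j$, such that:

- **(Q1)** $e_j\in D(A^m)$ and $\|A^me_j\|\le C_m\mu_j^m$ for every $m$;
- **(Q2)** $\|R(is)e_j\|\ge c/(|s-\mu_j|+\varepsilon_j)$ whenever $|s-\mu_j|\le1/2$;
- **(Q3)** $D_p$ has full measure in $(0,\infty)$, where
$$D_\beta=\{\omega>0:\ \liminf_j\mu_j^\beta\operatorname{dist}(\mu_j,\omega\mathbb Z)=0\}.$$

We show that the conclusions of Theorem 3 follow.

First, $\omega\in D_\beta$ implies $2\pi/\omega\in E_\beta$. Indeed, choose indices $j_l$ and distinct integers $n_l$, for $l\ge1$, with
$$\delta_l:=|n_l\omega-\mu_{j_l}|+\varepsilon_{j_l}\le2^{-l}\mu_{j_l}^{-\beta}.$$
By (Q1) and the moment inequality, the series $f(t)=\sum_l\delta_l\,e^{in_l\omega t}e_{j_l}$ converges in $C_T(X_\beta)$. It also converges in $W^{\beta,1}_T(X)$. By (3) and (Q2), a periodic solution would satisfy $\|\hat u(n_l)\|\ge c$ for all $l$, contradicting the Riemann–Lebesgue lemma. In particular, $E_p$ has full measure.

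Next we use the mass transference principle of Beresnevich and Velani [BV, Theorem 2], in the following form.

> Let $\rho_i\to0$ and $0<\theta<1$. If $\limsup_iB(x_i,\rho_i)$ has full Lebesgue measure in $\mathbb R$, then $\limsup_iB(x_i,\rho_i^{1/\theta})$ has infinite $\theta$-dimensional Hausdorff measure in every interval.

Take the centres $\mu_j/n$, for $n\in\mathbb Z\setminus\{0\}$, and the radii $(\mu_j+|n|)^{-p-1}$. The first limsup set contains $D_p\cup(-D_p)$, so it has full measure.

Let $\gamma>\beta>p$ and $\theta=(p+1)/(\gamma+1)$. A point $\omega>0$ of the second limsup set satisfies $\operatorname{dist}(\mu_j,\omega\mathbb Z)\le\mu_j^{-\gamma}$ for infinitely many $j$, so it lies in $D_\beta$. Letting $\gamma\downarrow\beta$ gives $\dim_HE_\beta\ge(p+1)/(\beta+1)$. Theorem 1 gives equality.

### 6.2 An example for every $p$

Choose $\mu_j$ independently and uniformly in $[j^{1/p},2j^{1/p}]$. On $\ell^2$ define $Ae_j=(i\mu_j-e^{-\mu_j})e_j$. Then $i\mathbb R\subset\rho(A)$, and $(\mathrm W_p)$, (Q1) and (Q2) are immediate.

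Fix $\omega>0$. The events $\operatorname{dist}(\mu_j,\omega\mathbb Z)<1/(j\log j)$ are independent, and for large $j$ their probabilities are at least $c_\omega/(j\log j)$. By the second Borel–Cantelli lemma, $\omega\in D_p$ almost surely. By Fubini's theorem, (Q3) holds almost surely.

### 6.3 A damped wave equation

Let $d\ge2$ and $M=[-1,1]\times(\mathbb R/2\pi\mathbb Z)^{d-1}$, with coordinates $(x,y_2,\dots,y_d)$. For $b=(b_2,\dots,b_d)\in[1,2]^{d-1}$, give $M$ the metric
$$dx^2+b_2^{-2}\cos^2x\,dy_2^2+\sum_{l\ge3}b_l^{-1}dy_l^2 .$$
Let $a\ge0$ be smooth, not identically zero, and zero for $|x|\le3/4$. Let $A$ be the Dirichlet damped wave generator.

By §5, $(\mathrm W_d)$ holds. The resolvent is compact. An imaginary eigenvalue would give a Laplace eigenfunction vanishing on $\{a>0\}$, which is impossible because the metric is analytic. Hence $i\mathbb R\subset\rho(A)$. We verify (Q1)–(Q3), with $p=d$, for almost every $b$.

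**Quasimodes.** For $j\in\mathbb N^d$ put $\kappa=b_2j_2$ and
$$\psi_j=(\cos x)^\kappa\,C_{j_1}^{(\kappa+1/2)}(\sin x)\,e^{i(j_2y_2+\dots+j_dy_d)},$$
where $C_k^{(\lambda)}$ is the Gegenbauer polynomial of degree $k$. Gegenbauer's equation
$$(1-z^2)q''-(2\lambda+1)zq'+k(k+2\lambda)q=0$$
gives $-\Delta\psi_j=\mu_j^2\psi_j$, where
$$\mu_j^2=Q_b(\tilde j)-\tfrac14,\qquad\tilde j=j+(\tfrac12,0,\dots,0),\qquad Q_b(\xi)=(\xi_1+b_2\xi_2)^2+\sum_{l\ge3}b_l\xi_l^2 .$$
We use only the indices in the sets
$$\mathcal I_N=\{j:\ \epsilon N\le j_1<2\epsilon N,\quad N\le j_l<2N\text{ for }l\ge2\}.$$
Here $N$ runs over large powers of $2$, and $\epsilon>0$ is a small constant fixed below. We have $\#\mathcal I_N\asymp N^d$, and $\mu_j\asymp N$ on $\mathcal I_N$, uniformly in $b$.

Let $z_0=\sin\frac14$. There is a constant $C_0$ such that every polynomial $q$ of degree $k$ satisfies
$$\sup_{[-1,1]}(|q|+|q'|)\le C_0^{k+1}\|q\|_{L^2(-z_0,z_0)}.$$
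This follows by expanding $q$ in the Legendre polynomials of $[-z_0,z_0]$. Therefore, if $\epsilon$ is small and $N$ is large,
$$\frac{\sup_{1/2\le|x|\le1}(|\psi_j|+|\partial_x\psi_j|)}{\|\psi_j\|_{L^2(|x|\le1/4)}}\le CN\,C_0^{2\epsilon N}\Big(\frac{\cos\frac12}{\cos\frac14}\Big)^N\le e^{-cN}.$$

Take $\chi\in C_c^\infty(-\frac34,\frac34)$ equal to $1$ on $[-\frac12,\frac12]$, and put $\varphi_j=\chi\psi_j/\|\chi\psi_j\|$. Then
$$a\varphi_j=0,\qquad\|(\Delta+\mu_j^2)\varphi_j\|\le\varepsilon_j:=Ce^{-cN},\qquad\|\psi_j\|_{L^2(M)}\le2\|\chi\psi_j\|.$$
Interior elliptic estimates give $\|\varphi_j\|_{H^m}\le C_m\mu_j^m$. Since $\varphi_j$ is compactly supported in the undamped region, $e_j=(0,\varphi_j)$ satisfies (Q1).

For (Q2), write $R(is)e_j=(w,isw)$, where $(-\Delta-s^2+isa)w=\varphi_j$. Pairing with $\varphi_j$ gives
$$1=(w,(-\Delta-s^2)\varphi_j)\le\|w\|_{L^2}\big(|\mu_j^2-s^2|+\varepsilon_j\big).$$
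Since $\|R(is)e_j\|\ge s\|w\|_{L^2}$, (Q2) follows.

**A pair count.** Fix an integer $K\ge2$ and let $I=[1/K,K]$. Constants may now depend on $K$. Let
$$\mathcal P_N=\{(j,n):\ j\in\mathcal I_N,\ n\in\mathbb N,\ N/K_1\le n\le K_1N\},$$
where $K_1$ is so large that all $n$ with $\mu_j/n\in I$ are included, for every $b$. Let $\Pi_N(b)$ be the number of ordered pairs $(j,n),(k,m)\in\mathcal P_N$ with
$$|\mu_j/n-\mu_k/m|\le2N^{-d-1}. \tag{9}$$
We claim that
$$\int_{[1,2]^{d-1}}\Pi_N(b)\,db\le CN^{d+1}. \tag{10}$$

Fix a pair. Put $\xi=m\tilde j$, $\zeta=n\tilde k$ and $D=|\xi-\zeta|_\infty$. All coordinates of $\xi$ and $\zeta$ are positive and comparable to $N^2$. Consider
$$\Phi(b)=m^2\mu_j^2-n^2\mu_k^2=Q_b(\xi)-Q_b(\zeta)-\tfrac14(m^2-n^2).$$
Condition (9) implies $|\Phi(b)|\le CN^{3-d}$.

Write $U=\xi_1+b_2\xi_2$ and $U'=\zeta_1+b_2\zeta_2$. Then
$$\partial_{b_l}\Phi=\xi_l^2-\zeta_l^2\quad(l\ge3),\qquad U^2-U'^2=\Phi-\sum_{l\ge3}b_l\partial_{b_l}\Phi+O(N^2),$$
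$$\partial_{b_2}\Phi=2U(\xi_2-\zeta_2)+2(U-U')\zeta_2 .$$
Suppose that (9) holds at $b$. These identities bound, in turn, $|\xi_l-\zeta_l|$ for $l\ge3$, then $|U-U'|$, then $|\xi_2-\zeta_2|$, and hence $|\xi_1-\zeta_1|$, by $C(1+N^{-2}|\nabla\Phi(b)|)$. So there is a constant $D_0\geq 1$ such that, if $D\ge D_0$, then $|\partial_{b_l}\Phi(b)|\ge cN^2D$ for some $l$.

The function $\partial_{b_l}\Phi$ is affine in $b_l$. On each line parallel to the $b_l$-axis, the last inequality therefore defines at most two intervals, and $\Phi$ is monotone on each. By Fubini's theorem,
$$|\{b:\ (9)\text{ holds}\}|\le CN^{1-d}/D\qquad\text{if }D\ge D_0. \tag{11}$$

Next we count the pairs with $|\xi-\zeta|_\infty\le D$, for a given $D\ge1$. Fix $m,n$ and let $g=\gcd(m,n)$. For each coordinate $l$, the integer $mj_l-nk_l$ is a multiple of $g$ lying in a fixed interval of length $2D$. It thus takes at most $1+2D/g$ values. Each value determines $j_l$ modulo $n/g$, so it arises from $O(g)$ choices of $(j_l,k_l)$. The number of pairs is therefore at most
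$$C\sum_{m,n\le K_1N}(g+D)^d\le C\sum_{g\le K_1N}\frac{N^2}{g^2}\,g^d+CN^2D^d\le C(N^{d+1}+N^2D^d), \tag{12}$$
where the last step uses $d\ge2$.

By (12), the pairs with $D<D_0$ contribute $O(N^{d+1})$ to (10). By (11) and (12), the others contribute at most
$$C\sum_{\substack{D\text{ dyadic}\\1\le D\le CN^2}}(N^{d+1}+N^2D^d)\,\frac{N^{1-d}}D\le C(N^2+N^{d+1}).$$
This proves (10).

**Proof of (Q3).** By (10) and Fatou's lemma, almost every $b$ satisfies $\liminf_NN^{-d-1}\Pi_N(b)<\infty$ for every $K$. Fix such a $b$. Fix also $K$ and $\eta\in(0,1)$, and put
$$Z_N(\omega)=\#\{(j,n)\in\mathcal P_N:\ |\omega-\mu_j/n|\le\eta N^{-d-1}\}.$$
Then $\int Z_N^2\,d\omega\le2N^{-d-1}\Pi_N(b)$. So a subsequence of $(Z_N)$ converges weakly in $L^2(I)$ to some $Z$.

Let $I'=[\omega_1,\omega_2]\subset I$. For each $j\in\mathcal I_N$ there are $\mu_j(1/\omega_1-1/\omega_2)+O(1)$ integers $n$ with $\mu_j/n\in I'$. Hence
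$$\liminf_N\int_{I'}Z_N\ge c\eta|I'|,$$
with $c>0$ independent of $I'$. It follows that $Z\ge c\eta$ almost everywhere on $I$.

For any $N_0$, weak convergence shows that $Z$ has integral zero over the set $\{\omega\in I:Z_N(\omega)=0\text{ for all }N\ge N_0\}$. That set is therefore null. So for almost every $\omega\in I$ we have $Z_N(\omega)>0$ for infinitely many $N$, which gives
$$\liminf_j\mu_j^d\operatorname{dist}(\mu_j,\omega\mathbb Z)\le C\eta .$$
Letting $\eta\to0$ along a sequence, and then $K\to\infty$, proves (Q3). ∎

## 7. Individual periods

### 7.1 Proof of Theorem 4

Assume condition 1 and put $v=\mathcal Kf$. By the resolvent identity,
$$R(in\omega)\hat f(n)=\hat v(n)+R(in\omega)\hat v(n). \tag{13}$$
We show that this sequence is square summable.

If $f\in L^1_T(X_\alpha)$, then $v\in C_T(X_\alpha)$, so $(\|\hat v(n)\|_{X_\alpha})_n\in\ell^2$ by Parseval's identity. By (6), the operators $R(in\omega):X_\alpha\to X$ are uniformly bounded.

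If $f\in W^{\alpha,1}_T(X)$, with $g$ as in the definition, then $(1+in\omega)^\alpha\hat v(n)=\widehat{\mathcal Kg}(n)$. This is square summable because $\mathcal Kg$ is continuous.

In both cases (13) is the sequence of Fourier coefficients of some $u\in L^2_T(X)$. By Lemma 6, $u$ is a periodic solution. So conditions 2 and 3 hold.

Conversely, assume condition 2 or 3. By (3), the solution is unique and the map $f\mapsto u\in C_T(X)$ has closed graph, so it is bounded. Apply it to $f=e^{in\omega t}x$, whose solution is $e^{in\omega t}R(in\omega)x$. Condition 3 then gives condition 1 directly. Condition 2 gives $\sup_n\|R(in\omega)\|_{X_\alpha\to X}<\infty$, and condition 1 follows from (6).

For the last assertion we use the Borichev–Tomilov theorem [BT, Theorem 2.4]. It states that, under our assumptions, $\|S(t)A^{-1}\|=O(t^{-1/\alpha})$ if and only if $r(s)=O(\langle s\rangle^\alpha)$. This bound clearly implies condition 1 for all $T$.

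The converse is a Baire argument, as in [MSW]. If condition 1 holds for all $T$, the closed sets
$$\{\omega\in[1,2]:\ r(n\omega)\le k\langle n\rangle^\alpha\text{ for all }n\},\qquad k\in\mathbb N,$$
cover $[1,2]$. One of them contains an interval. The integer multiples of that interval cover all $s$ with $|s|$ large, so $r(s)=O(\langle s\rangle^\alpha)$. ∎

### 7.2 The endpoint fails on Banach spaces

Let $X$ be the space of continuous $2\pi$-periodic functions with mean zero, and set
$$S(t)e^{ikx}=e^{ikt-t/|k|}e^{ikx},\qquad k\ne0.$$
The functions $1-e^{-1/|\xi|}$ and $\xi^{-1}e^{-1/|\xi|}$ belong to $H^1(\mathbb R)$, so they are Fourier transforms of integrable functions. Evaluating them at $\xi=k/t$ gives multipliers that are bounded on $X$ uniformly in $t$. Hence $\|S(t)\|\le C$ and $\|S(t)g\|\le Ct^{-1}\|g'\|$.

The generator is $A=\partial_x-|D_x|^{-1}$, with domain $C^1\cap X$. The symbol of $R(is)$ has $\ell^2$ norm $O(\langle s\rangle)$. Thus $i\mathbb R\subset\rho(A)$, $r(s)=O(\langle s\rangle)$ and $\|S(t)A^{-1}\|=O(t^{-1})$.

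The Hilbert transform does not preserve continuity, so there is $g\in C^1\cap X$ with $|D_x|g\notin X$. The forcing $f(t)=g(\cdot+t)$ belongs to $C_{2\pi}(X_1)\cap C^1_{2\pi}(X)$. Solving (1) mode by mode shows that a periodic solution would have $u(0)=|D_x|g$. So none exists.

### 7.3 Proof of Corollary 5

Here $A=iP-a$, where $P=-\Delta$ has eigenvalues $\lambda_j=j(j+1)$. The resolvent is compact and spherical harmonics are analytic, so $i\mathbb R\subset\rho(A)$.

We have $D(A^m)=H^{2m}$ for integers $m$. The fractional domains of an invertible maximal accretive operator on a Hilbert space are the complex interpolation spaces, so $X_{k/2}=H^k$.

The normalised harmonics $\Phi_j=c_j(x_1+ix_2)^j$ satisfy $\|a\Phi_j\|\le Ce^{-cj}$, as in [LR, §7]. Therefore
$$r(s)^{-1}\le|s-\lambda_j|+Ce^{-cj}\qquad\text{for all }s\text{ and }j. \tag{14}$$

For an upper bound on $r(s)$, let $\lambda_j$ be an eigenvalue nearest to $s$, and put $\eta=\min(1,|s-\lambda_j|)$. Let $i(s-P)u+au=f$. Pairing with $u$ and taking real and imaginary parts gives
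$$\|a^{1/2}u\|^2\le\|f\|\|u\|,\qquad|((s-P)u,u)|\le\|f\|\|u\| .$$
Put $\Theta=\|f\|^2+\|f\|\|u\|$. The first inequality and the equation give $\|(s-P)u\|^2\le C\Theta$.

Write $u=u_0+u_1$, where $u_0$ is the projection onto the $\lambda_j$-eigenspace. All other eigenvalues are at distance at least $1$ from $s$, so
$$\|u_1\|^2+|((s-P)u_1,u_1)|\le2\|(s-P)u\|^2\le C\Theta.$$
The second inequality now gives $|s-\lambda_j|\|u_0\|^2\le C\Theta$. Hence $\eta\|u\|^2\le C\Theta$, and so
$$r(s)\le C/\eta. \tag{15}$$

By (14) and (15), $r(n\omega)=O(\langle n\rangle^{k/2})$ if and only if $\liminf_jj^k\operatorname{dist}(\lambda_j,\omega\mathbb Z)>0$. Theorem 4 gives the stated equivalence.

Finally, $\operatorname{dist}(\lambda_j,\omega\mathbb Z)=\omega\operatorname{dist}(\lambda_jT/2\pi,\mathbb Z)$. For $k>1$ the criterion holds almost everywhere by the Borel–Cantelli lemma, since $\sum j^{-k}<\infty$. For $T=2\pi\sqrt2$ and $k\geq2$ it follows from $\operatorname{dist}(q\sqrt2,\mathbb Z)\ge c/q$ for integers $q\geq1$. ∎

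## References

[AENSS] M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, *Moment analysis for localization in random Schrödinger operators*, Invent. Math. 163 (2006).

[Al] N. Alon, *Perturbed identity matrices have high rank: proof and applications*, Combin. Probab. Comput. 18 (2009).

[AB] W. Arendt, C. J. K. Batty, *Tauberian theorems and stability of one-parameter semigroups*, Trans. Amer. Math. Soc. 306 (1988).

[BDKL] V. Beresnevich, M. Dodson, S. Kristensen, J. Levesley, *An inhomogeneous wave equation and non-linear Diophantine approximation*, Adv. Math. 217 (2008).

[BV] V. Beresnevich, S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006).

[BT] A. Borichev, Y. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010).

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

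[GMW] G. P. Galdi, B. Muha, J. T. Webster, *From polynomial stability to periodic well-posedness in partially dissipative systems*, arXiv:2605.12892.

[LSW] D. Lafontaine, E. A. Spence, J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, Comm. Pure Appl. Math. 74 (2021); arXiv:1903.12172.

[LS] Y. Latushkin, R. Shvydkoy, *Hyperbolicity of semigroups and Fourier multipliers*, Oper. Theory Adv. Appl. 129, Birkhäuser, 2001.

[LR] C. Laurent, I. Rivas, *Periodic solutions for weakly damped systems*, arXiv:2605.18321.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[MMSW] S. Mosný, B. Muha, S. Schwarzacher, J. T. Webster, *Time-periodic solutions for hyperbolic-parabolic systems*, preprint, 2024.

[MSW] B. Muha, S. Schwarzacher, J. T. Webster, *Range failure, resolvent growth, and resonance in partially dissipative systems*, arXiv:2609.17712.

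[P] J. Prüss, *On the spectrum of $C_0$-semigroups*, Trans. Amer. Math. Soc. 284 (1984).
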